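\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scal}[2]{(#1 \,\vert\, #2)}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\nod}{\mathrm{nod}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Oddness of nodal solutions of the Choquard equation]
{A short proof that least energy nodal solutions of the Choquard equation are odd for orders near $0$ and near $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruiz and Van Schaftingen proved that the least energy nodal solutions of
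\[
 -\Delta u+u=(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u\qquad\text{in }\R^N
\]
are odd with respect to a hyperplane when the order $\alpha$ of the Riesz potential is near $0$ or near $N$. We give one short proof for both regimes, with the same ranges of $p$. It needs no information on the groundstates of the Choquard equation and no upper bound on the distance between the two bumps of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$ and $\alpha\in(0,N)$. This note concerns the sign-changing solutions of the Choquard equation
\begin{equation}\label{choquard}
 -\Delta u+u=(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u\qquad\text{in }\R^N,
\end{equation}
in which the Riesz potential $I_\alpha(x)$ is a positive multiple of $\abs{x}^{\alpha-N}$. For $\frac{N-2}{N+\alpha}<\frac1p<\frac{N}{N+\alpha}$, the solutions in $H^1(\R^N)$ are the critical points of
\[
 J_\alpha(u)=\frac12\int_{\R^N}\bigl(\abs{\nabla u}^2+u^2\bigr)-\frac1{2p}\int_{\R^N}(I_\alpha\ast\abs{u}^p)\abs{u}^p .
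\]

The case $N=3$, $\alpha=p=2$ comes from the theory of the polaron \cite{Pekar}, and its groundstate was studied by Lieb \cite{Lieb}. We refer to \cite{Guide} for a survey, and to \cite{Seok} for the behavior of groundstates as $\alpha\to0$ and $\alpha\to N$.

Ghimenti and Van Schaftingen \cite{GVS} constructed two kinds of sign-changing solutions. Those of the first kind are \emph{odd}: they satisfy $u\circ R=-u$, where $R$ is the reflection in an affine hyperplane. Those of the second kind minimize $J_\alpha$ on the Nehari nodal set and are called \emph{least energy nodal solutions}. In the above range of exponents, the latter exist for $p>2$ \cite{GVS} and for $p=2$ \cite{GMVS}. It was asked in \cite{GVS} whether they are odd. Ruiz and Van Schaftingen \cite{RVS} showed that they are, near both ends of the interval $(0,N)$.

\begin{theorem}\label{thm0}
Let $p\ge2$ satisfy $\frac1p>1-\frac2N$. There is $\alpha_\star\in(0,N)$ such that, for $0<\alpha<\alpha_\star$, every least energy nodal solution of \eqref{choquard} is odd.
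\end{theorem}

\begin{theorem}\label{thmN}
Let $p>2$ satisfy $\frac1p>\frac12-\frac1N$. There is $\alpha^\star\in(0,N)$ such that, for $\alpha^\star<\alpha<N$, every least energy nodal solution of \eqref{choquard} is odd.
\end{theorem}

Our purpose is to give a simpler proof of these two theorems. We keep the outline of \cite{RVS}, which is the only earlier proof that we know. The solution is shown to be close to a difference of two distant copies of the groundstate $U$ of a local equation, and it is then compared with its reflection by means of the nondegeneracy of $U$. We also owe to \cite{RVS} the observation that the Riesz energy is approximated uniformly as $\alpha\to0$, but only from one side as $\alpha\to N$.

We write the Riesz energy as its formal limit, plus a uniformly small term, minus a term $F_\alpha$ with a bounded nonnegative kernel. Two elementary arguments then replace most of the analysis in \cite{RVS}.

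First, the two Nehari identities, one odd competitor and the arithmetic--geometric mean inequality force $u^+$ and $u^-$ to be almost optimal in a Sobolev inequality, and $F_\alpha$ to be small at the solution. Hence we do not use the Choquard groundstate level, its limits, or its comparison with the nodal level. Nor do we need a minimax characterization of the nodal level, the sharp Hardy--Littlewood--Sobolev constants, the decomposition of Palais--Smale sequences, or a separate argument for $p=2$.

Second, H\"older's inequality with respect to the kernel of $F_\alpha$ shows that, where $F_\alpha$ is small, its contribution to the linearized equation is small too. The difference between the solution and its odd reflection therefore solves a \emph{local} linear equation, up to a negligible error. For $\alpha\to N$, this removes the estimate in \cite{RVS} of the distance between the bumps and the limits of translated Riesz potentials. It also allows us to prove both theorems at once.

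Apart from the Sobolev and Rellich theorems, we quote only three classical properties of $U$, which the original proof also uses. As in \cite{RVS}, the thresholds $\alpha_\star$ and $\alpha^\star$ are not explicit.

Section~\ref{secPrelim} fixes the notation and states the properties of $U$. Section~\ref{secRiesz} contains the splitting of the Riesz energy, and Section~\ref{secProof} the proof of the theorems.

\section{Preliminaries}\label{secPrelim}

We write $\scal{u}{v}=\int(\nabla u\cdot\nabla v+uv)$ and $\norm{u}$ for the scalar product and the norm of $H^1=H^1(\R^N)$, and $\norm{\cdot}_r$ for the norm of $L^r=L^r(\R^N)$. We set $u^\pm=\max(\pm u,0)$. Constants $C$ do not depend on $\alpha$. Since $p\ge 2$, for $a,b\in\R$ and $m=\abs a+\abs b$ we have
\begin{equation}\label{elementary}
 \bigl|\abs a^p-\abs b^p\bigr|\le p\,m^{p-1}\abs{a-b},\qquad
 \bigl|\abs a^{p-2}a-\abs b^{p-2}b\bigr|\le p\,m^{p-2}\abs{a-b}.
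\end{equation}

\subsection{Least energy nodal solutions}

Multiplying $u$ by $\lambda>0$ and the kernel by $\lambda^{2-2p}$ multiplies the functional by $\lambda^2$. We may therefore replace $I_\alpha$, in \eqref{choquard} and in $J_\alpha$, by $K_\alpha(x)=\kappa\abs{x}^{\alpha-N}$, with a constant $\kappa>0$ that will be chosen in Section~\ref{secRiesz}. With
\[
 D_\alpha(f,g)=\iint K_\alpha(x-y)f(x)g(y)\dif x\dif y,
\]
the equation reads $\scal{u}{\varphi}=D_\alpha(\abs u^p,\abs u^{p-2}u\varphi)$ for all $\varphi\in H^1$. The Nehari nodal set is
\[
 \mathcal N_\alpha^\nod=\bigl\{u\in H^1 : \norm{u^\pm}^2=D_\alpha\bigl(\abs u^p,(u^\pm)^p\bigr)>0\text{ for both signs}\bigr\},
\]
and on this set $J_\alpha(u)=(\frac12-\frac1{2p})\norm u^2$. A least energy nodal solution is thus a solution of least norm in $\mathcal N_\alpha^\nod$.

As in \cite{GVS}, odd functions provide competitors. Let $\psi\in H^1\setminus\{0\}$ be odd and let $t^{2p-2}=\norm\psi^2/D_\alpha(\abs\psi^p,\abs\psi^p)$. The reflection preserves $\abs\psi$ and exchanges $\psi^+$ and $\psi^-$, so that $t\psi\in\mathcal N_\alpha^\nod$. Every least energy nodal solution $u$ therefore satisfies
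\begin{equation}\label{competitor}
 \norm u^{2p-2}\le\frac{\norm\psi^{2p}}{D_\alpha(\abs\psi^p,\abs\psi^p)}.
\end{equation}

\subsection{The limiting problem}

By \emph{the case $\alpha\to0$} we mean the setting of Theorem~\ref{thm0}, in which we put $q=2p$. By \emph{the case $\alpha\to N$} we mean that of Theorem~\ref{thmN}, in which we put $q=p$. In both cases $q>2$ and $\frac1q>\frac12-\frac1N$, so we can fix $s\in(q,\infty)$ such that $H^1$ embeds in $L^r$ for $2\le r\le s$. The following facts are classical.

\begin{itemize}
\item[(U1)] The equation $-\Delta U+U=U^{q-1}$ has a positive radial solution $U\in H^2\cap C^2$ that tends to $0$ at infinity. Every nonnegative solution in $H^1\setminus\{0\}$ is one of the translates $U_\xi=U(\cdot-\xi)$ \cite{GNN,Kwong}. We set $A=\norm U^2=\norm U_q^q$.

\item[(U2)] Normalized optimizing sequences for the embedding $H^1\subset L^q$ are relatively compact in $H^1$ up to translations (\cite{Lions}; see also \cite[Theorem~1.34]{Willem}). In view of (U1), this gives the sharp inequality
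\begin{equation}\label{sobolev}
 \norm z_q^q/A\le\bigl(\norm z^2/A\bigr)^{q/2}\qquad\text{for } z\in H^1,
\end{equation}
and shows that if $z_n\ge0$, $\norm{z_n}^2\to A$ and $\norm{z_n}_q^q\to A$, then $\norm{z_n-U_{\eta_n}}\to0$ along a subsequence, for some $\eta_n\in\R^N$.

\item[(U3)] The solutions $w\in H^1$ of $-\Delta w+w=(q-1)U^{q-2}w$ are the linear combinations of $\partial_1U,\dots,\partial_NU$ (\cite{Weinstein,Kwong}; see \cite[Lemma~2.1]{CGNT} for all $N\ge1$).
\end{itemize}

\section{Splitting of the Riesz potential energy}\label{secRiesz}

We choose the constant $\kappa$, a limiting form $D_*$ and a kernel $k_\alpha$ as follows:
\begin{align*}
 \alpha\to0:&& \kappa&=\frac{\alpha}{\abs{\partial B_1}}, & D_*(f,g)&=\int fg, & k_\alpha&=0;\\
 \alpha\to N:&& \kappa&=\frac1{2A}, & D_*(f,g)&=\kappa\int f\int g, & k_\alpha&=(\kappa-K_\alpha)^+ .
\end{align*}
We then define the symmetric bilinear forms $F_\alpha$ and $E_\alpha$ by
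\[
 F_\alpha(f,g)=\iint k_\alpha(x-y)f(x)g(y)\dif x\dif y,\qquad D_\alpha=D_*+E_\alpha-F_\alpha .
\]
In both cases $0\le k_\alpha\le\frac1{2A}$ and $k_\alpha\to0$ pointwise. The Choquard equation becomes
\begin{equation}\label{weak}
 \scal u\varphi=\mu(u)\int\abs u^{q-2}u\varphi+(E_\alpha-F_\alpha)\bigl(\abs u^p,\abs u^{p-2}u\varphi\bigr)\qquad\text{for all }\varphi\in H^1,
\end{equation}
where $\mu(u)=1$ in the case $\alpha\to0$ and $\mu(u)=\norm u_q^q/(2A)$ in the case $\alpha\to N$.

The first lemma says that $E_\alpha$ is uniformly small. It is an elementary counterpart of the uniform estimates in \cite[Section~3]{RVS}. Let $X=L^1\cap L^{q/p}$, with the norm $\norm f_X=\norm f_1+\norm f_{q/p}$.

\begin{lemma}\label{lemE}
In both cases there are numbers $\varepsilon_\alpha\to0$ such that, for all $f\in X$ and $z,\varphi\in H^1$,
\[
 \bigl|E_\alpha(f,\abs z^{p-2}z\varphi)\bigr|\le\varepsilon_\alpha\norm f_X\norm z^{p-1}\norm\varphi .
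\]
\end{lemma}

\begin{proof}
We may assume that $\norm z=\norm\varphi=1$. By H\"older's inequality, $g=\abs z^{p-2}z\varphi$ satisfies $\norm g_1+\norm g_{s/p}\le C$.

In the case $\alpha\to N$, the form $E_\alpha$ has the kernel $e_\alpha(x)=\kappa(\abs x^{\alpha-N}-1)^+$. This kernel vanishes outside $B_1$ and tends to $0$ in $L^{s/(s-p)}$ by dominated convergence. The lemma follows, since $\abs{E_\alpha(f,g)}\le\norm f_1\norm{e_\alpha}_{s/(s-p)}\norm g_{s/p}$.

In the case $\alpha\to0$, we have $\int_{B_1}K_\alpha=1$, and $K_\alpha\le C\alpha$ outside $B_1$. Hence
\[
 \abs{E_\alpha(f,g)}\le\norm f_2\int_{B_1}K_\alpha(y)\norm{g(\cdot-y)-g}_2\dif y+C\alpha\norm f_1\norm g_1 .
\]
Interpolation between $\norm{z(\cdot-y)-z}_2\le\abs y$ and $\norm{z(\cdot-y)-z}_s\le C$ gives $\norm{z(\cdot-y)-z}_{2p}\le C\abs y^\theta$ for a fixed $\theta>0$, and likewise for $\varphi$. By \eqref{elementary} and H\"older's inequality, $\norm{g(\cdot-y)-g}_2\le C\abs y^\theta$. It remains to note that $\int_{B_1}K_\alpha(y)\abs y^\theta\dif y=\alpha/(\alpha+\theta)\to0$.
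\end{proof}

The form $F_\alpha$ is not uniformly small as $\alpha\to N$. However, its value at $(m^p,m^p)$ controls the two terms that arise when the equation is linearized.

\begin{lemma}\label{lemF}
In the case $\alpha\to N$, let $m,v,\varphi\in L^p$ with $m\ge0$, and let $\delta=F_\alpha(m^p,m^p)$. Then
\[
 F_\alpha\bigl(m^{p-1}\abs v,m^{p-1}\abs\varphi\bigr)+F_\alpha\bigl(m^p,m^{p-2}\abs{v\varphi}\bigr)
 \le C\bigl(\delta^{1-\frac1p}+\delta^{1-\frac2p}\norm m_p^2\bigr)\norm v_p\norm\varphi_p .
\]
\end{lemma}

\begin{proof}
By H\"older's inequality for the measure $k_\alpha(x-y)\dif x\dif y$, the two terms are at most
\[
 \delta^{1-\frac1p}F_\alpha\bigl(\abs v^p,\abs\varphi^p\bigr)^{\frac1p}
 \qquad\text{and}\qquad
 \delta^{1-\frac2p}F_\alpha\bigl(m^p,\abs{v\varphi}^{p/2}\bigr)^{\frac2p},
\]
respectively. We conclude with the bound $\abs{F_\alpha(f,g)}\le C\norm f_1\norm g_1$.
\end{proof}

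\section{Proof of Theorems~\ref{thm0} and~\ref{thmN}}\label{secProof}

Let $\alpha_n\to0$ or $\alpha_n\to N$, according to the case, and let $u_n$ be a least energy nodal solution for $\alpha=\alpha_n$. We abbreviate $E_n=E_{\alpha_n}$, $F_n=F_{\alpha_n}$ and $\mu_n=\mu(u_n)$. The bumps of $u_n$ will be located by means of the function
\[
 h_n(\xi)=\scal{u_n}{U_\xi}=\int u_nU_\xi^{q-1},\qquad\xi\in\R^N .
\]
It is of class $C^1$ because $U\in H^2$. It tends to $0$ as $\abs\xi\to\infty$ because $U_\xi\rightharpoonup0$.

\begin{proposition}\label{prop}
Along a subsequence, $\mu_n\to1$, $F_n(\abs{u_n}^p,\abs{u_n}^p)\to0$, and $h_n$ has critical points $\xi_n^+$ and $\xi_n^-$ such that
\[
 \norm{u_n-(U_{\xi_n^+}-U_{\xi_n^-})}\to0\qquad\text{and}\qquad\abs{\xi_n^+-\xi_n^-}\to\infty .
\]
\end{proposition}

\begin{proof}
We establish three claims, passing to subsequences when needed.

\begin{claim}\label{claimUpper}
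$\limsup_{n\to\infty}\norm{u_n}^2\le2A$.
\end{claim}

Fix $\xi\ne0$ and apply \eqref{competitor} to the odd function $\psi=U_\xi-U_{-\xi}$. By Lemma~\ref{lemE} for $E_n$ and dominated convergence for $F_n$, the denominator tends to $\mu(\psi)\norm\psi_q^q$ as $n\to\infty$. Now let $\abs\xi\to\infty$. Then $\norm\psi^2\to2A$, $\norm\psi_q^q\to2A$ and $\mu(\psi)\to1$, which proves the claim.

\begin{claim}\label{claimOptimal}
$\norm{u_n^\pm}^2\to A$, $\norm{u_n^\pm}_q^q\to A$, $\mu_n\to1$ and $F_n(\abs{u_n}^p,\abs{u_n}^p)\to0$.
\end{claim}

By Claim~\ref{claimUpper}, the functions $\abs{u_n}^p$ are bounded in $X$, and we may assume that
\[
 \norm{u_n^\pm}^2/A\to a_\pm,\qquad\norm{u_n^\pm}_q^q/A\to b_\pm,\qquad\mu_n\to\mu,\qquad\text{with } a_++a_-\le2 .
\]
Let $\gamma=\frac q2-1>0$, so that $b_\pm\le a_\pm^{1+\gamma}$ by \eqref{sobolev}. Take $\varphi=\pm u_n^\pm$ in \eqref{weak}. By Lemma~\ref{lemE}, applied with $z=\varphi=u_n^\pm$, we have $E_n(\abs{u_n}^p,(u_n^\pm)^p)=o(\norm{u_n^\pm}^p)$. Since $p\ge2$, we obtain
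\begin{equation}\label{nehari}
 \bigl(1+o(1)\bigr)\norm{u_n^\pm}^2+F_n\bigl(\abs{u_n}^p,(u_n^\pm)^p\bigr)=\mu_n\norm{u_n^\pm}_q^q .
\end{equation}
We drop the nonnegative term $F_n$, divide by $\norm{u_n^\pm}^2>0$, use \eqref{sobolev} and let $n\to\infty$. This gives
\begin{equation}\label{lower}
 1\le\mu\,a_\pm^\gamma .
\end{equation}
We deduce that $a_+a_-\ge1$. In the case $\alpha\to0$ this is immediate, as $\mu=1$. In the case $\alpha\to N$ it holds because, by \eqref{lower},
\[
 0<2\mu=b_++b_-\le a_+^{1+\gamma}+a_-^{1+\gamma}\le\mu(a_+a_-)^\gamma(a_++a_-)\le2\mu(a_+a_-)^\gamma .
\]
From $a_+a_-\ge1$ and $a_++a_-\le2$ we get $a_\pm=1$. Hence $b_\pm\le1$ and $\mu\le1$. Since \eqref{nehari} also gives $1=a_\pm\le\mu b_\pm$, we have $\mu=b_\pm=1$. The term $F_n$ in \eqref{nehari} must then tend to $0$ for both signs, and the claim is proved.

\begin{claim}\label{claimCentres}
For large $n$, the function $\pm h_n$ attains its maximum at a point $\xi_n^\pm$, and $\norm{u_n^\pm-U_{\xi_n^\pm}}\to0$.
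\end{claim}

By Claim~\ref{claimOptimal} and (U2), there are points $\eta_n^\pm$ with $\norm{u_n^\pm-U_{\eta_n^\pm}}\to0$. Then $\pm h_n(\eta_n^\pm)=\norm{u_n^\pm}^2+o(1)\to A>0$, so the maximum is attained for large $n$. Moreover,
\[
 \scal{u_n^\pm}{U_{\xi_n^\pm}}=\int u_n^\pm U_{\xi_n^\pm}^{q-1}\ge\pm h_n(\xi_n^\pm)\ge A+o(1).
\]
The claim follows on expanding $\norm{u_n^\pm-U_{\xi_n^\pm}}^2$.

\medskip
Finally, Claim~\ref{claimCentres} and $u_n^+u_n^-=0$ give $\int U_{\xi_n^+}U_{\xi_n^-}\to0$. As $U>0$, this forces $\abs{\xi_n^+-\xi_n^-}\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm0} and~\ref{thmN}]
If one of the theorems fails, there is a sequence $(u_n)$ as above in which no $u_n$ is odd. We pass to the subsequence given by Proposition~\ref{prop}. Let $R_n$ be the reflection that exchanges $\xi_n^+$ and $\xi_n^-$, and set
\[
 \bar u_n=-u_n\circ R_n,\qquad v_n=u_n-\bar u_n\ne0 .
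\]
The function $\bar u_n$ also solves \eqref{weak}, with the same coefficient $\mu(\bar u_n)=\mu_n$.

\begin{step}\label{stepOrth}
We have $\norm{v_n}\to0$, and $\scal{v_n}{\partial_iU_{\xi_n^\pm}}=0$ for $i=1,\dots,N$.
\end{step}

Since $U$ is radial, $U_\xi\circ R_n=U_{R_n\xi}$. Thus $U_{\xi_n^+}-U_{\xi_n^-}$ is odd under $R_n$, and the first assertion follows from Proposition~\ref{prop}. For the same reason $\scal{v_n}{U_\xi}=h_n(\xi)+h_n(R_n\xi)$. The gradient of this function of $\xi$ vanishes at $\xi_n^+$ and at $\xi_n^-$, which is the second assertion.

\begin{step}\label{stepLinear}
Uniformly in $\varphi\in H^1$,
\begin{equation}\label{linear}
 \scal{v_n}{\varphi}=(q-1)\int\bigl(U_{\xi_n^+}^{q-2}+U_{\xi_n^-}^{q-2}\bigr)v_n\varphi+o(1)\norm{v_n}\norm\varphi .
\end{equation}
\end{step}

Subtracting the equations \eqref{weak} for $u_n$ and $\bar u_n$, we get
\begin{equation}\label{difference}
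 \scal{v_n}\varphi=(q-1)\mu_n\int P_nv_n\varphi
 +(E_n-F_n)\bigl(f_n,\abs{u_n}^{p-2}u_n\varphi\bigr)+(E_n-F_n)\bigl(g_n,\abs{\bar u_n}^p\bigr),
\end{equation}
where
\[
 P_n=\int_0^1\abs{\bar u_n+tv_n}^{q-2}\dif t,\quad
 f_n=\abs{u_n}^p-\abs{\bar u_n}^p,\quad
 g_n=\bigl(\abs{u_n}^{p-2}u_n-\abs{\bar u_n}^{p-2}\bar u_n\bigr)\varphi .
\]
Let $m_n=\abs{u_n}+\abs{\bar u_n}$. By \eqref{elementary},
\[
 \abs{f_n}\le p\,m_n^{p-1}\abs{v_n},\qquad\abs{g_n}\le p\,m_n^{p-2}\abs{v_n\varphi}.
\]
H\"older's inequality gives $\norm{f_n}_X\le C\norm{v_n}$ and $\norm{g_n}_X\le C\norm{v_n}\norm\varphi$. By Lemma~\ref{lemE}, the two terms with $E_n$ in \eqref{difference} are $o(1)\norm{v_n}\norm\varphi$.

The terms with $F_n$ occur only in the case $\alpha\to N$, where $p>2$. By Step~\ref{stepOrth}, $m_n^p-2^p\abs{u_n}^p\to0$ in $L^1$. Since the kernels $k_{\alpha_n}$ are uniformly bounded, Proposition~\ref{prop} gives $F_n(m_n^p,m_n^p)\to0$. By Lemma~\ref{lemF}, these two terms are $o(1)\norm{v_n}\norm\varphi$ as well.

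Finally, the map $z\mapsto\abs z^{q-2}$ is uniformly continuous from bounded subsets of $L^q$ to $L^{q/(q-2)}$. Hence
\[
 P_n=\abs{U_{\xi_n^+}-U_{\xi_n^-}}^{q-2}+o(1)=U_{\xi_n^+}^{q-2}+U_{\xi_n^-}^{q-2}+o(1)\qquad\text{in }L^{q/(q-2)}.
\]
For the second equality, approximate $U$ in $L^q$ by a compactly supported function, whose two translates have disjoint supports for large $n$. As $\mu_n\to1$, \eqref{linear} follows.

\begin{step}
Conclusion.
\end{step}

Let $w_n=v_n/\norm{v_n}$. Along a subsequence, $w_n(\cdot+\xi_n^\pm)\rightharpoonup w_\pm$ in $H^1$. In \eqref{linear} take $\varphi=\phi(\cdot-\xi_n^\pm)$ with $\phi\in C_c^\infty(\R^N)$, and divide by $\norm{v_n}$. Since $\abs{\xi_n^+-\xi_n^-}\to\infty$ and $U$ vanishes at infinity, the other bump does not contribute in the limit, and we find
\[
 -\Delta w_\pm+w_\pm=(q-1)U^{q-2}w_\pm .
\]
By Step~\ref{stepOrth}, $\scal{w_\pm}{\partial_iU}=0$ for every $i$, so $w_\pm=0$ by (U3). Rellich's theorem and the decay of $U$ then give $\int U_{\xi_n^\pm}^{q-2}w_n^2\to0$. But \eqref{linear} with $\varphi=w_n$ yields
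\[
 1=(q-1)\int\bigl(U_{\xi_n^+}^{q-2}+U_{\xi_n^-}^{q-2}\bigr)w_n^2+o(1),
\]
a contradiction.
\end{proof}

\begin{remark}
The proof gives slightly more. Minimality was used only in Claim~\ref{claimUpper}, which still holds for sign-changing solutions with $J_{\alpha_n}(u_n)\le(1+o(1))\inf_{\mathcal N_{\alpha_n}^\nod}J_{\alpha_n}$. Moreover, the three steps also apply to $\bar u_n=u_n\circ R_n$ when $R_n$ is an isometry that fixes $\xi_n^+$ and $\xi_n^-$. In that situation $U_{\xi_n^+}-U_{\xi_n^-}$ is invariant under $R_n$, and $\scal{v_n}{U_\xi}=h_n(\xi)-h_n(R_n\xi)$. Consequently, in the setting of either theorem there is $\varepsilon>0$ with the following property: if $\alpha$ is within $\varepsilon$ of the corresponding endpoint, then every sign-changing solution with $J_\alpha(u)\le(1+\varepsilon)\inf_{\mathcal N_\alpha^\nod}J_\alpha$ is odd with respect to a hyperplane and axially symmetric about a line orthogonal to it.
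\end{remark}

\begin{thebibliography}{99}

\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi and T.-P. Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007), 1070--1111.

\bibitem{GMVS} M. Ghimenti, V. Moroz and J. Van Schaftingen, \emph{Least action nodal solutions for the quadratic Choquard equation}, Proc. Amer. Math. Soc. \textbf{145} (2017), 737--747.

\bibitem{GVS} M. Ghimenti and J. Van Schaftingen, \emph{Nodal solutions for the Choquard equation}, J. Funct. Anal. \textbf{271} (2016), 107--135.

\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Mathematical Analysis and Applications, Part A, Academic Press, New York, 1981, 369--402.

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

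\bibitem{Lieb} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. \textbf{57} (1976/77), 93--105.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case.~II}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{Guide} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. \textbf{19} (2017), 773--813.

\bibitem{Pekar} S. I. Pekar, \emph{Untersuchungen \"uber die Elektronentheorie der Kristalle}, Akademie-Verlag, Berlin, 1954.

\bibitem{RVS} D. Ruiz and J. Van Schaftingen, \emph{Odd symmetry of least energy nodal solutions for the Choquard equation}, J. Differential Equations \textbf{264} (2018), 1231--1262; arXiv:1606.05668.

\bibitem{Seok} J. Seok, \emph{Limit profiles and uniqueness of ground states to the nonlinear Choquard equations}, arXiv:1704.00126.

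\bibitem{Weinstein} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. \textbf{16} (1985), 472--491.

\bibitem{Willem} M. Willem, \emph{Minimax theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
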